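\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\newcommand{\bp}{\bar p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Hb}{\textup{($\overline{\mathrm{H2}}$)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Continuous dependence under sharp regularity]{Continuous dependence
for Neumann type problems under sharp regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J25, 35J60, 35J70, 35D40, 49L25}

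\begin{abstract}
Jakobsen and Georgelin proved a continuous dependence estimate for degenerate
elliptic equations with a Lipschitz nonlinear Neumann condition in a
$W^{3,\infty}$ domain. We prove it, with the same exponents, in $C^{1,1}$
domains, and we allow the domain to vary. More generally, for a $C^{1,s}$
domain and a $C^{1,t}$ boundary condition we obtain comparison, H\"older
regularity and continuous dependence if $s=1$, $t=1$ or $s+t>1$. This is the
exact range for H\"older well-posedness. For every other pair $(s,t)$ we give
a linear problem in $\R^3$ with no H\"older continuous solution, and with no
continuous solution if $s+t<1$.
\end{abstract}
\maketitle

\section{Introduction}

We study how viscosity solutions of the problem
\begin{align}
F(x,u,Du,D^2u)&=0\quad\text{in }\Omega,\label{EE}\\
G(x,Du)&=0\quad\text{on }\del\Omega,\label{BV}
\end{align}
depend on $F$, on $G$, and on the bounded domain $\Omega\subset\R^N$. Here $F$
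is degenerate elliptic and strictly increasing in $u$, and $G$ is strictly
increasing in the normal component of the gradient. The model equations are
those of Bellman and Isaacs. The model boundary conditions are the oblique,
capillary and controlled reflection conditions. For the last of these, $G$ is
in general only Lipschitz continuous, however smooth the coefficients are.

There are two classical comparison theorems for this problem. Ishii \cite{I}
takes $\del\Omega$ of class $C^1$ and $G$ of class $C^{1,1}$; see also
\cite{IS}. Barles \cite{B1,B2} takes $G$ Lipschitz and $\del\Omega$ of class
$W^{3,\infty}=C^{2,1}$. Rougher domains are allowed for special linear
conditions: see \cite[Section 7]{CIL} for the normal derivative, and
\cite{DI,LO} for $C^2$ oblique fields. Local H\"older estimates in $C^2$
domains were obtained in \cite{BD} under an ellipticity assumption. For
degenerate equations with general Lipschitz boundary conditions we know of no
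improvement on Barles' hypothesis, and numerical work such as \cite{CCDS}
assumes a $C^3$ boundary.

Continuous dependence estimates for viscosity solutions were developed in
\cite{CGL,JK}, among other papers. The closest work to ours is that of
Jakobsen and Georgelin \cite{JG}. In Barles' setting they estimate the
difference of two H\"older continuous solutions in terms of the differences of
the equations and of the boundary conditions, and deduce a rate for the
vanishing viscosity method. (For first order equations with the homogeneous
Neumann condition in convex domains, see also \cite{Go}.) They remark that
smoothness of $\del\Omega$ can be traded against smoothness of $G$, and suggest
that estimates should also hold in Ishii's setting.

We determine this trade-off. Let $\del\Omega\in C^{1,s}$ and $G\in C^{1,t}$
with $s,t\in[0,1]$, where $s=0$ means a $C^1$ boundary and $t=0$ means a
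Lipschitz $G$. We prove comparison, H\"older regularity and the estimate of
\cite{JG} whenever
\begin{equation}\label{st}
s=1,\qquad\text{or}\qquad t=1,\qquad\text{or}\qquad s+t>1.
\end{equation}
The case $(s,t)=(1,0)$ removes a full derivative from the assumption on the
domain in \cite{B1,JG}, with no logarithmic loss. The case $(0,1)$ gives
estimates at Ishii's level of regularity. Our estimate needs regularity of only
one of the two solutions and includes the dependence on the domain. In
$C^{1,1}$ domains it also covers boundary conditions of Robin type. Whenever
\eqref{st} fails, we show that H\"older continuous solutions need not exist.

The test functions of \cite{B2,JG} contain the difference of the distances of
$x$ and $y$ to the boundary, and this is where three derivatives are used. We
construct instead the Legendre transform $H(x,p)$ of the test function. It has
to be convex in $p$, semiconvex in $x$, and minimal along each normal line
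$p+\R n(x)$ at the zero of $G$. In these variables the constraint is linear,
even though $G$ is not. In the case $(s,t)=(1,0)$ we solve it by taking a
convex envelope with respect to a connection whose coefficients are not under
control. We estimate the envelope by applying the divergence theorem to the
Minty parametrization \cite{M} of its subdifferential.

Section \ref{sec:res} contains the statements. The positive results are proved
in Section \ref{sec:pf} and applied to Bellman--Isaacs equations in Section
\ref{sec:BI}. Section \ref{sec:ext} treats conditions depending on $u$, and
Section \ref{sec:cex} contains the counterexamples. The test function is
constructed in the Appendix.

\subsection*{Notation}
We write $\jp p=(1+|p|^2)^{1/2}$, $|\cdot|_0$ for the supremum norm, and
$\mathbb S^N$ for the symmetric matrices. Positive constants $c,C$ may change
from line to line, and $a\asymp b$ means $ca\le b\le Ca$. Subsolutions are
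bounded and upper semicontinuous on the closed domain, and supersolutions are
bounded and lower semicontinuous. Boundary conditions are understood in the
viscosity sense \cite[Section 7]{CIL}: on $\del\Omega$ one requires
$\min(F,G)\le0$ for subsolutions and $\max(F,G)\ge0$ for supersolutions.

\section{The main results}\label{sec:res}

We begin with the domain and the boundary condition.

\medskip\noindent\textbf{(H0)} $\Omega$ is a bounded $C^{1,s}$ domain. Its
outward normal is extended to a $C^{0,s}$ unit vector field $n$ (continuous if
$s=0$) on a neighborhood $U$ of $\del\Omega$.

\medskip\noindent\textbf{(HB1)} There is $\nu>0$ such that
$G(x,p+\theta n(x))-G(x,p)\ge\nu\theta$ for $x\in U$, $p\in\R^N$, $\theta\ge0$.

\medskip\noindent\textbf{(HB2)} For $x,y\in U$ and $p,q\in\R^N$,
\[|G(x,p)-G(y,q)|\le K_G\big[(1+|p|+|q|)|x-y|+|p-q|\big].\]

\noindent\textbf{(HB3)} If $t>0$, then $G$ is $C^1$ and, for $|p-q|\le\jp p/2$,
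\[|D_pG(x,p)-D_pG(y,q)|+\frac{|D_xG(x,p)-D_xG(y,q)|}{\jp p}
\le K_G\Big(|x-y|+\frac{|p-q|}{\jp p}\Big)^t.\]

We write \textbf{(S)} for these four assumptions together with \eqref{st}. For
$(s,t)=(1,0)$ it suffices to have (HB1) and (HB2) on $\del\Omega$, as in
\cite{JG}, since we can compose $n$ and $G$ with the nearest point projection.

Let $K\ge1$, $0<\e\le\eta\le1$ and $B\ge0$. We call $(x,y,r,p,q,X,Y)$
\emph{admissible} for $(K,\e,\eta,B)$ if $|r|\le K$ and
\begin{gather*}
|x-y|\le K\eta\e,\qquad|p-q|\le K(\eta^2+B),\qquad|p|+|q|\le K(\eta/\e+B),\\
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\frac K{\e^2}\mathcal J+K(\eta^2+B)I,
\qquad\text{where }\mathcal J=\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{gather*}
The following assumptions on $F$ are implied by those with the same names in
\cite{JG}. In (H2) and \Hb\ the inequalities are required for all admissible
arguments.

\medskip\noindent\textbf{(H1)} $F$ is continuous on
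$\bar\Omega\times\R\times\R^N\times\mathbb S^N$.

\medskip\noindent\textbf{(H2)} $F(y,r,q,Y)-F(x,r,p,X)\le\omega_K(\eta^2+B)$ for
a modulus $\omega_K$.

\medskip\noindent\textbf{($\overline{\mathbf{H2}}$)}
$F(y,r,q,Y)-F(x,r,p,X)\le C_K((\eta\e)^\alpha+\eta^2+B)$ for a fixed
$\alpha\in(0,1]$.

\medskip\noindent\textbf{(H3)} For each $R$ there is $\lambda_R>0$ such that
$F(x,r,p,X)-\lambda_Rr$ is nondecreasing in $r\in[-R,R]$.

\begin{theorem}[Well-posedness]\label{WP}
Assume (S) and (H1)--(H3).

(a) If $u$ is a subsolution and $v$ a supersolution of \eqref{EE}--\eqref{BV},
then $u\le v$ in $\bar\Omega$.

(b) If $\lambda_R$ does not depend on $R$, there is a unique solution
$u\in C(\bar\Omega)$.

(c) If \Hb\ holds, a solution $u$ belongs to $C^{0,\beta}(\bar\Omega)$ for some
$\beta\in(0,\alpha]$. One can take $\beta=\alpha$ if $\lambda_{|u|_0}$ exceeds
a constant depending only on $|u|_0$ and the data in (S) and \Hb.
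\end{theorem}

Now consider two problems $(F_i,G_i,\Omega_i)$, $i=1,2$, where $\Omega_i$ is a
bounded open set and $G_i$ is continuous. We measure their distance by means of
a reference pair $(G,\Omega)$ satisfying (S), which will usually be one of the
pairs $(G_i,\Omega_i)$. Fix $\beta\in(0,1]$ and
$\varrho,\delta_1,\delta_2,\mu_1,\mu_2\ge0$.

\medskip\noindent\textbf{(D0)} The Hausdorff distance between $\bar\Omega_i$
and $\bar\Omega$ is at most $\varrho$, and
$\del\Omega_i\subset\{x\in U:\dist(x,\del\Omega)\le\varrho\}$.

\medskip\noindent\textbf{(D1)} For admissible arguments with
$x\in\bar\Omega_1$, $y\in\bar\Omega_2$ and $\eta=\e^{\beta/(2-\beta)}$,
\[F_2(y,r,q,Y)-F_1(x,r,p,X)\le C_K\big(\eta^2+\delta_1+\delta_2^2/\e^2+B\big).\]

\noindent\textbf{(D2)} $G-G_1\le\mu_1+\mu_2|p|$ on $\del\Omega_1\times\R^N$,
and $G_2-G\le\mu_1+\mu_2|p|$ on $\del\Omega_2\times\R^N$.

\begin{theorem}[Continuous dependence]\label{main}
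Assume (S) and (D0)--(D2). Let $F_1,F_2$ be continuous, and let one of them
satisfy (H3). Let $u_1$ be a subsolution of the first problem and $u_2$ a
supersolution of the second, and suppose that one of them is of class
$C^{0,\beta}$. Then
\begin{equation}\label{est}
u_1-u_2\le C\big(\delta_1+\delta_2^\beta+\mu_1+\mu_2^\beta+\varrho^{\beta/2}\big)
\quad\text{in }\bar\Omega_1\cap\bar\Omega_2.
\end{equation}
The constant depends only on $\beta$, the data in (S) and (H3), the constants
$C_K$, $|u_1|_0$, $|u_2|_0$, and the one H\"older seminorm.
\end{theorem}

\begin{remark}
The setting of the main theorem of \cite{JG} is
$\Omega_1=\Omega_2=\Omega\in W^{3,\infty}$, $t=0$, $G=G_2$, with both $u_i$
H\"older continuous. Our $\beta$ is their $\alpha\wedge\beta$, and we absorb
their factors $1/\lambda$ and $1/\nu$ into $C$.
\end{remark}

\begin{theorem}[Vanishing viscosity]\label{VV}
Under the assumptions of Theorem \ref{WP}(b) and (c), let $u_\mu$ solve
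$F=\mu\Delta u_\mu$ in $\Omega$ with the condition \eqref{BV}, where
$0<\mu\le1$. Then $|u-u_\mu|_0\le C\mu^{\beta/2}$.
\end{theorem}
\begin{proof}
For admissible arguments, $\tr X$ and $-\tr Y$ are at most
$C(\e^{-2}+\eta^2+B)$. Also $(\eta\e)^\alpha\le(\eta\e)^\beta=\eta^2$ in (D1).
So Theorem \ref{main} applies, in both orders, with $\delta_2=\sqrt\mu$.
\end{proof}

Finally, condition \eqref{st} cannot be weakened.

\begin{theorem}[Optimality]\label{cex}
Suppose that $(s,t)\in[0,1]^2$ does not satisfy \eqref{st}. There are a
$C^{1,s}$ domain $\Omega\subset\R^3$, a $C^{1,t}$ inward oblique field
$\gamma$, a linear operator $\mathcal M$ and a smooth $f$ such that, for every
$\lambda>0$, the problem
\begin{equation}\label{lin}
\lambda u-\mathcal Mu=f\ \text{ in }\Omega,\qquad-\gamma\cdot Du=0\ \text{ on }\del\Omega
\end{equation}
satisfies (H0)--(H3), \Hb\ and (HB1)--(HB3), and

(a) if $s+t<1$, it has no solution in $C(\bar\Omega)$;

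(b) if $s+t=1$, it has no solution in $C^{0,\beta}(\bar\Omega)$ for any
$\beta>0$.
\end{theorem}

\begin{remark}
In case (a) comparison fails, since otherwise Perron's method would give a
continuous solution. Thus, for Lipschitz $G$, the class $C^{1,1}$ cannot be
replaced by any $C^{1,s}$ with $s<1$. In case (b) no solution depends on the
data in a H\"older way, since comparing it with its translates would show that
it is H\"older continuous. The examples do not address \eqref{est} when
H\"older continuity is assumed in advance. We also do not decide whether
comparison alone holds when $s+t=1$ and $0<s<1$, or whether \eqref{st} is
necessary when $N=2$.
\end{remark}

\section{Proofs of Theorems \ref{WP} and \ref{main}}\label{sec:pf}

The proofs follow the doubling scheme of \cite{JG}, including the use of the
parameter $B$. The new ingredient is the next lemma, which is proved in the
Appendix. Put
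\[E=E(x,y)=\e^2+|x-y|^2/\e^2.\]

\begin{lemma}[Test function]\label{test}
Assume (S). There are constants $r_0,c,C>0$, a smooth function $d\ge0$ that is
constant outside a compact set, and continuous functions $\phi_\e$ on
$\R^{2N}$, $\e>0$, with the following properties.

(a) $G(x,p-\theta Dd(x))\ge G(x,p)+\theta$ if $\theta\ge0$ and
$\dist(x,\del\Omega)\le2r_0$.

(b) $cE-C\e^2\le\phi_\e\le C|x-y|^2/\e^2$ and $\phi_\e-\phi_{2\e}\ge cE$.

(c) If $\e\le1$ and $|x-y|\le r_0$, some smooth $\varphi$ touches $\phi_\e$
from above locally at $(x,y)$ and satisfies there
\[|D\varphi|\le C\sqrt E/\e,\qquad|D_x\varphi+D_y\varphi|\le CE,\qquad
D^2\varphi\le C\e^{-2}\mathcal J+CE\,I.\]

(d) If moreover $x$ and $y$ are within distance $\varrho\le r_0$ of
$\bar\Omega$, then
\begin{align*}
G(x,D_x\varphi)&>-C\varrho/\e^2&&\text{if }\dist(x,\del\Omega)\le\varrho,\\
G(y,-D_y\varphi)&<C\varrho/\e^2&&\text{if }\dist(y,\del\Omega)\le\varrho.
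\end{align*}
\end{lemma}

\begin{lemma}\label{double}
Assume (S), (D0) and (D2) with $\varrho,\mu_2$ small, and let $F_1,F_2$ be
continuous. Let $u_1$ be a subsolution of the first problem and $u_2$ a
supersolution of the second. Let $(\bx,\by)$ maximize
\[\Psi(x,y)=u_1(x)-u_2(y)-\phi_\e(x,y)+B(d(x)+d(y))\]
over $\bar\Omega_1\times\bar\Omega_2$. Suppose that $\e\le\eta\le1$ and
$|\bx-\by|\le K_1\eta\e\le r_0$. There are constants $C_1,K$, depending only on
$K_1$, $|u_i|_0$ and (S), such that if
\[B\ge C_1(\mu_1+\mu_2\eta/\e+\varrho/\e^2),\]
then
\begin{equation}\label{visc}
F_1(\bx,u_1(\bx),p,X)\le0\le F_2(\by,u_2(\by),q,Y)
\end{equation}
for some $p,q,X,Y$ which, together with $\bx,\by$ and either value
$r=u_1(\bx)$ or $r=u_2(\by)$, are admissible for $(K,\e,\eta,B)$.
\end{lemma}
\begin{proof}
We have $E(\bx,\by)\le C\eta^2$. Replace $\phi_\e$ by $\varphi$ and apply the
theorem on sums \cite[Theorem 3.2]{CIL}. It gives
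$(p,X)\in\bar J^{2,+}_{\bar\Omega_1}u_1(\bx)$ and
$(q,Y)\in\bar J^{2,-}_{\bar\Omega_2}u_2(\by)$ with
\[p=D_x\varphi-BDd(\bx),\qquad q=-D_y\varphi+BDd(\by).\]
These are admissible by Lemma \ref{test}(c). If $\bx\in\del\Omega_1$, then (D2)
and Lemma \ref{test}(a),(d) give
\[G_1(\bx,p)>B-C\varrho/\e^2-\mu_1-\mu_2(C\eta/\e+|Dd|_0B)\ge0.\]
In the same way $G_2(\by,q)<0$ if $\by\in\del\Omega_2$. Hence the inequalities
for $F_1$ and $F_2$ hold in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\ell>\delta_2+\mu_2+\sqrt\varrho$. It suffices to bound $u_1-u_2$ by
$C(\delta_1+\mu_1+\ell^\beta)$. As the $u_i$ are bounded, we may assume that
$\ell$ and $\mu_1$ are small. Set $\eta=\ell^{\beta/2}$ and
$\e=\ell^{1-\beta/2}$. Then $\eta=\e^{\beta/(2-\beta)}$, $\eta\e=\ell$, and
each of $\delta_2^2/\e^2$, $\mu_2\eta/\e$, $\varrho/\e^2$ is at most $\eta^2$.

Let $0\le B\le1$ and let $(\bx,\by)$ maximize $\Psi$. Suppose that $u_2$ is the
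H\"older continuous function; the other case is symmetric. Choose
$y'\in\bar\Omega_2$ with $|y'-\bx|\le2\varrho$. The inequality
$\Psi(\bx,\by)\ge\Psi(\bx,y')$ and Lemma \ref{test}(b) yield
\[c|\bx-\by|^2/\e^2\le C\e^2+C\varrho^2/\e^2+C(|\bx-\by|+\varrho)^\beta.\]
Dividing by $\ell^\beta$, we find $|\bx-\by|\le K_1\ell$ with $K_1$ independent
of $B$. We may therefore fix $B=C_1(\mu_1+2\eta^2)\le1$ and use Lemma
\ref{double}. By \eqref{visc}, (H3) and (D1),
\[u_1(\bx)-u_2(\by)\le C(\delta_1+\mu_1+\eta^2).\]
Finally, for $x\in\bar\Omega_1\cap\bar\Omega_2$,
\[u_1(x)-u_2(x)\le\Psi(x,x)\le\Psi(\bx,\by)\le u_1(\bx)-u_2(\by)+C(\e^2+B).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{WP}]
We use Lemma \ref{double} with $B=\varrho=\mu_1=\mu_2=0$.

(a) Suppose that $M=\max(u-v)>0$. At a maximum point of $\Psi$,
\[u(\bx)-v(\by)\ge M+cE-C\e^2.\]
Thus $\bx-\by\to0$ as $\e\to0$, and then $E\to0$ by semicontinuity. With
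$\eta^2=E$, \eqref{visc}, (H2) and (H3) give
$\lambda_R(M-C\e^2)\le\omega_K(E)\to0$, a contradiction.

(b) By Lemma \ref{test}(a) and (H3), $M_1-M_2d$ is a supersolution and its
negative is a subsolution, if first $M_2$ and then $M_1$ are large. Now use (a)
and Perron's method \cite{CIL}.

(c) Let $M(\e)$ be the maximum of $u(x)-u(y)-\phi_\e(x,y)$, attained at
$(\bx,\by)$. Since $M(\e)\ge0$, we have $E=E(\bx,\by)\le C_0$ for some
$C_0\ge1$. Take $\eta^2=\max(\e^2,E/C_0)$, $a=2\alpha/(2-\alpha)$ and
$\lambda=\lambda_{|u|_0}$. For small $\e$, \eqref{visc}, \Hb\ and the
inequality $(\eta\e)^\alpha\le\eta^2+\e^a$ give
$\lambda(u(\bx)-u(\by))\le C_2(E+\e^a)$. Consequently
\[M(\e)\le(C_2/\lambda-c)E+C\e^a.\]
If $\lambda\ge C_2/c$, then $M(\e)\le C\e^a$. In general, Lemma \ref{test}(b)
gives $cE\le M(2\e)-M(\e)$, so that $M(\e)\le\vartheta M(2\e)+C\e^a$ for some
$\vartheta<1$. By iteration, $M(\e)\le C\e^{2\beta/(2-\beta)}$ for some
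$\beta\in(0,\alpha]$. In both cases we conclude from
$u(x)-u(y)\le M(\e)+C|x-y|^2/\e^2$ by choosing $\e=|x-y|^{1-\beta/2}$.
\end{proof}

\begin{remark}\label{local}
In the proof of (a), $\bx$ and $\by$ approach the set where $u-v$ is maximal.
So it is enough that the viscosity inequalities hold near this set, and that
the data agree near it with data satisfying the assumptions.
\end{remark}

\section{Bellman--Isaacs type problems}\label{sec:BI}

For $i=1,2$ let
\begin{align*}
F_i&=\inf_{\theta_1}\sup_{\theta_2}\big\{-\tr[\sigma_i\sigma_i^T(x)X]
-b_i(x)\cdot p+c_i(x)r-f_i(x)\big\},\\
G_i&=\inf_{\theta_1}\sup_{\theta_2}\{\gamma_i(x)\cdot p-g_i(x)\}.
\end{align*}
The coefficients are defined on $\R^N$ and depend on $(\theta_1,\theta_2)$. We
assume, uniformly in these parameters, that they are bounded, that
$\sigma_i,b_i,\gamma_i,g_i$ are Lipschitz, that $c_i,f_i$ are
$\alpha$-H\"older, and that $c_i\ge\lambda>0$. Below, $|\cdot|_0$ includes the
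supremum over the parameters.

\begin{theorem}
Let $\Omega_1$ be a bounded $C^{1,1}$ domain with $\gamma_1\cdot n\ge\nu>0$ on
its boundary. Then the first problem has a unique solution $u_1$, which belongs
to $C^{0,\beta}(\bar\Omega_1)$ for some $\beta\in(0,\alpha]$. If (D0) holds with
$\Omega=\Omega_1$ and $u_2$ solves the second problem, then in
$\bar\Omega_1\cap\bar\Omega_2$
\begin{align*}
|u_1-u_2|\le{}&C\big(|c_1-c_2|_0+|f_1-f_2|_0+|g_1-g_2|_0\big)\\
&+C\big(|\sigma_1-\sigma_2|_0+|b_1-b_2|_0+|\gamma_1-\gamma_2|_0+\sqrt\varrho\,\big)^\beta,
\end{align*}
with $C$ as in Theorem \ref{main}.
\end{theorem}
\begin{proof}
Put $\delta_2=|\sigma_1-\sigma_2|_0+|b_1-b_2|_0$. For admissible arguments,
\begin{align*}
\tr[\sigma_1\sigma_1^T(x)X-\sigma_2\sigma_2^T(y)Y]
&\le C(\eta\e+\delta_2)^2/\e^2+C(\eta^2+B),\\
|b_1(x)\cdot p-b_2(y)\cdot q|&\le C(\eta\e+\delta_2)(\eta/\e+B)+C(\eta^2+B).
\end{align*}
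This gives (D1) with $\delta_1=|c_1-c_2|_0+|f_1-f_2|_0$, and it gives \Hb\ when
the two sets of coefficients agree. Apply Theorem \ref{WP}, and Theorem
\ref{main} in both orders with $G=G_1$.
\end{proof}

\section{Extension to boundary conditions depending on $u$}\label{sec:ext}

Such conditions are not treated in \cite{JG}, where a change of unknown as in
\cite{BD} is suggested. They can be handled directly by a scaling.

\begin{theorem}
Let $(s,t)=(1,0)$, and let $G,G_1,G_2$ depend also on $r=u$. Assume that $G$ is
nondecreasing in $r$ and Lipschitz in $r$ uniformly in $(x,p)$, and that (HB1),
(HB2) and (D2) hold uniformly for $|r|\le|u_1|_0+|u_2|_0$. Then Theorem
\ref{main} remains true.
\end{theorem}
\begin{proof}
Keep the notation of its proof and put $R=\ell^{\beta-1}\ge1$. By
inf-convolution and truncation, there is a $CR$-Lipschitz function $w$ on
$\R^N$ with $|w|\le|u_2|_0$ and $|w-u_2|\le C\eta^2$ on $\bar\Omega_2$. The
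function $\tilde G(x,p)=R^{-1}G(x,w(x),Rp)$ satisfies (S) uniformly in $\ell$.
Let $\tilde\phi$ be its test function, and use $R\tilde\phi_{\sqrt\ell}$ in
place of $\phi_\e$.

Since $R/\ell=\e^{-2}$ and $R\ell=\eta^2$, the new function lies between
$c|x-y|^2/\e^2-C\eta^2$ and $C|x-y|^2/\e^2$. For $|x-y|\le K_1\ell$ it
satisfies Lemma \ref{test}(c) with $\eta^2$ in place of $E$, and (d) for
$G(x,w(x),p)$. We may assume $u_1(\bx)\ge u_2(\by)$, and then
$u_1(\bx)\ge w(\bx)-C\eta^2$ and $u_2(\by)\le w(\by)+C\eta^2$. Replacing $w$ by
$u_i$ in the boundary inequalities therefore costs at most $C\eta^2$. We add
this amount to $B$ and finish as before.
\end{proof}

\section{Proof of Theorem \ref{cex}}\label{sec:cex}

The examples describe a diffusion along a line contained in $\del\Omega$.
Along this line the slope $k$ of the boundary and the tilt $b$ of the oblique
field oscillate together, and the product $k'b'$ acts as a rate of repulsion
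from the line.

\subsection{The common setting}
Denote points of $\R^3$ by $(x,w,z)$. We will choose $k(w)$, $b(w)\in C^{1,t}$
and $h(x,w)\in C^{1,s}$, smooth for $w\ne0$ and supported in $0\le w\le\frac12$,
with $h=0$ for $|x|\ge1$. They will satisfy $|b|,|h|,|Dh|\le\frac12$, and
$h=xk(w)$ near $\{x=0,\ w>0\}$. In the ball $B_3$ let
\[\Omega=\{z>h(x,w)\},\qquad\gamma=(b(w),0,1).\]
Complete these to a bounded $C^{1,s}$ domain and a $C^{1,t}$ inward oblique
field, both smooth for $w\neq0$. Put
\[\cL u=w^2u_{ww}+u_w-\gamma\cdot Du,\qquad\mathcal M=(1-w)^2\cL,\qquad f=x^2.\]
The assumptions on $F$ hold by the computation in Section \ref{sec:BI}.

Let $u\in C(\bar\Omega)$ solve \eqref{lin}. Testing with constants plus small
multiples of a function $d$ as in Lemma \ref{test}(a), which exists in every
$C^1$ domain, gives $0\le u\le M_0:=\max f/\lambda$. By Remark \ref{local},
comparison is available whenever the maximum set is a compact subset of
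$\{w>0\}$. We claim that
\begin{equation}\label{zero}
u(0,w,0)=0\quad\text{for }0\le w\le1.
\end{equation}
Let $v=0$ on this segment and $v=M_0$ elsewhere. If $\varphi$ touches $v$ from
below at a point of the segment, then
$(1-w)^2(w^2\varphi_{ww}+\varphi_w)\le0$ there, also at the endpoints. So
$F\ge(1-w)^2\gamma\cdot D\varphi$, while $G=-\gamma\cdot D\varphi$. It follows
that $v$ is a supersolution. For large $C$, the function $u+\e(\log w-C)$ is a
subsolution near the segment in $\{w>0\}$, and is below $v$ off the segment.
Comparison and $\e\to0$ prove \eqref{zero}.

To construct subsolutions, define for $w>0$
\[m(w)=\int_0^w\frac{kb'}{1-kb},\qquad X=e^m(x-bz),\qquad Z=z-kx,\qquad
\Lambda=\frac{k'b'}{(1-kb)^2}.\]
Direct computation gives $(1-kb)x=e^{-m}X+bZ$ and
\[\gamma\cdot DX=0,\qquad\gamma\cdot DZ=1-kb,\qquad
X_w=-\frac{e^mb'}{1-kb}Z,\qquad Z_w=-k'x.\]
We work where $X>0$ is small, $0\le Z\le X^{3/2}$ and $h=xk$. There $x\asymp X$
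and the boundary is $\{Z=0\}$. Write $O^*$ for a bound whose constant is
polynomial in the derivatives of $k,b$ at $w$ of order at most two. Then
\begin{equation}\label{Xw}
X_w=O^*(X^{3/2}),\qquad X_{ww}=\Lambda X+O^*(X^{3/2}),\qquad Z_w,Z_{ww}=O^*(X).
\end{equation}
For $0\le\vartheta\le1$ it follows that
\begin{equation}\label{Z6}
\cL(X^{\vartheta-9}Z^6)\le X^{\vartheta-9}Z^4\big(O^*(X^2)-3Z\big)\le O^*(X^{\vartheta+1}).
\end{equation}
Every smooth function of $(w,X,Z^6)$ satisfies the boundary condition on
$\{Z=0\}$. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$.

\subsection{The case $s+t<1$}
For $l$ large we can choose $i>s(l+1)$ and $j>(1+t)(l+1)$ with $i+j=2l-1$. Let
$\kappa$ be large, and for small $w>0$ set
\[k=2\kappa l^{-2}w^i\sin(w^{-l}),\qquad b=w^j\sin(w^{-l}),\qquad
h=xk(w)\chi(x/w^{l+1}).\]
Cut off $k$ and $b$ smoothly at a value of $w$ so small that the required size
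conditions hold. For $r\le2$ we have $|D^rh|\le Cw^{i+(1-r)(l+1)}$ and
$|b^{(r)}|\le Cw^{j-r(l+1)}$. Hence $h\in C^{1,s}$ and $b\in C^{1,t}$. The
identity $\cos^2\theta-\frac12\cos2\theta=\frac12$ gives
\begin{equation}\label{avg}
w^2\big(\Lambda-\tfrac14(kb)''\big)=\kappa/w+O(1),\qquad(kb)'=O(1).
\end{equation}
Put
\[\Theta=\log X-\kappa\log w-\tfrac14kb,\qquad V=\Theta^2+X^{-9}Z^6.\]
On $\{V\le1\}$ we have $X\asymp w^\kappa$ and $|Z|\le X^{3/2}$. The constants
in $O^*$ are at most $C(\kappa)w^{-c}$ with $c$ independent of $\kappa$. Fix
$\kappa>\max(2c,l+1)$. For small $w$ we then have $h=xk$ on $\{V\le1\}$, and
\eqref{Xw}, \eqref{avg} show that $\cL\Theta$ and $w\Theta_w$ are bounded on
$\bar\Omega\cap\{V\le1\}$. With \eqref{Z6} we get $\cL V\le C_2$ on this set.

Let $C_3=C_2+4\lambda$ and take $w_0\le1/(2C_3)$ small. Let $\Upsilon(w)\ge0$
be smooth, equal to $0$ for $w\le w_0/2$ and to $2$ for $w\ge3w_0/4$. For $X>0$
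and $0<w<w_0$ define
\[\underline u=\tfrac12+C_3w-V-\Upsilon(w)+\e\log w.\]
Where $\underline u>0$ we have $V<1$ and $\underline u\le1$. At such points
$\lambda\underline u-\mathcal M\underline u\le0$ if $w\le w_0/2$, because
$\cL\log w\ge0$ and so $\cL\underline u\ge4\lambda$. If $w\ge w_0/2$, the same
expression is bounded above and $x$ is bounded away from zero. Hence
$c\,\underline u^+$, extended by zero, is a continuous subsolution of
\eqref{lin} for some $c>0$ independent of $\e$. Its support is a compact subset
of $\{w>0\}$, so $u\ge c\,\underline u^+$. Let $\e\to0$, and then let $w\to0$
along the curve $\{V=0\}$. We get $u(0)\ge c/2$, contrary to \eqref{zero}.

\subsection{The case $s+t=1$, $0<s<1$}
For $i\ge1$ let $I_i=(2^{-i-1},2^{-i})$, and fix a nonzero
$\chi_i\in C_c^\infty(I_i)$ with $0\le\chi_i\le1$. We will choose disjoint
finite sets $J_i$ of large integers. For $j\in J_i$ put
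\[k_j=2^{-js}\chi_i(w)\sin(2^jw),\qquad b_j=2^{-j(1+t)}\chi_i(w)\sin(2^jw),\qquad
h_j=xk_j\chi(2^jx),\]
and let $k,b,h$ be the sums over all $j$. If $\min J_i$ is large enough, then
$|D^rh_j|\le C2^{j(r-1-s)}$ and $|b_j^{(r)}|\le C2^{j(r-1-t)}$ for $r\le2$. As
$0<s,t<1$, this gives $h\in C^{1,s}$, $k\in C^{0,s}$ and $b\in C^{1,t}$, with
norms independent of the sizes of the $J_i$.

Write $k/(1-kb)=k+\tilde k$. Then $\Lambda=b'(k+\tilde k)'+O(1)$, and the
$C^{0,s}(I_i)$ norm of $\tilde k=k^2b/(1-kb)$ tends to zero as
$\min J_i\to\infty$. Let $\omega=e^{-1/w}\chi_i^2$. For $j\in J_i$, integration
by parts gives
\[\int\omega b_j'(k+\tilde k)'=2^{js}\int\omega\chi_i(k+\tilde k)\sin(2^jw)+O(2^{-jt})
=\frac12\int\omega\chi_i^2+o(1)\]
as $\min J_i\to\infty$, uniformly in $j$ and in the size of $J_i$. Indeed, the
terms $k_{j'}$ with $j'\ne j$ contribute $O(2^{j(s-1)})$ in total, and the term
$\tilde k$ is controlled by the decay of Fourier coefficients of $C^{0,s}$
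functions. We can therefore choose the $J_i$ so that
\begin{equation}\label{ray}
\int e^{-1/w}\Lambda\chi_i^2\,dw\ge i\int e^{-1/w}\big(\chi_i'^2+w^{-2}\chi_i^2\big)dw.
\end{equation}

Fix $\lambda>0$ and $\vartheta\in(0,1]$, and take $i>\max(1,4\lambda)/\vartheta$.
By \eqref{ray}, the Sturm--Liouville operator
\[\cL_0\psi=w^2\psi''+\psi'+(\vartheta w^2\Lambda-4\lambda)\psi\]
has a positive top Dirichlet eigenvalue on $I_i$. Let $\psi_1>0$ be the
eigenfunction. Since $\psi_1'\ne0$ at the endpoints, $\psi=\psi_1+\e\psi_1^2$
satisfies $\cL_0\psi\ge c>0$ on $\bar I_i$ for small $\e>0$. Normalize so that
$\psi\le1$. For $w\in I_i$ and $X>0$ put
\[\underline u=X^\vartheta\big(\psi(w)-X^{-9}Z^6\big)-MX^2.\]
Where $\underline u>0$ we have $X\le M^{-1/2}$ and $|Z|\le X^{3/2}$. For large
$M$, \eqref{Xw} and \eqref{Z6} give at such points of $\bar\Omega$
\[\cL\underline u-4\lambda\underline u\ge X^\vartheta(c-CX^{1/2})-CMX^2\ge-CMx^2.\]
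As before, $u\ge c\,\underline u^+$ for some $c>0$. Thus $u\ge cX^\vartheta$
for fixed $w\in I_i$, $Z=0$ and small $X$. By \eqref{zero},
$u\notin C^{0,\beta}$ for $\beta>\vartheta$. Since $\vartheta$ is arbitrary,
the proof is complete.\qed

\appendix
\section{The test function}

\subsection{Convex functions on a rough graph}
Let $\B$ be the closed unit ball of $\R^m$. For $g:\B\to\R$ and $k:\B\to\R^m$
put
\[T(z,z')=z'-z+k(z)\big(g(z')-g(z)\big).\]
This is the projection onto $\R^m$, along $(-k(z),1)$, of a chord of the graph
of $g$. In the next lemma $C^{1,0}$ means Lipschitz, and the $C^{0,0}$ norm is
the supremum norm.

\begin{lemma}\label{key}
Assume \eqref{st}. Given $m$, $L\ge1$ and $\kappa>0$, there is $\delta>0$ with
the following property. If $\|g\|_{C^{1,t}}\le L$, $\|k\|_{C^{0,s}}\le\delta$
and $Q(z)=v\cdot z+\frac12|z|^2$ with $|v|\le L$, then there are $f:\B\to\R$
and $P:\B\to\R^m$ such that $f(0)=0$, $|f-Q|+|P-DQ|\le\kappa$, and
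\begin{equation}\label{chord}
f(z')\ge f(z)+P(z)\cdot T(z,z')+\tfrac14|z'-z|^2\qquad\text{for }z,z'\in\B.
\end{equation}
\end{lemma}

\begin{proof}[Proof when $t=1$]
Take $f=Q$ and solve $P+(P\cdot k)Dg=DQ$. Then $P=DQ+O(\delta)$ and
$P(z)\cdot T(z,z')=DQ(z)\cdot(z'-z)+O(\delta|z'-z|^2)$.
\end{proof}

\begin{proof}[Proof when $0<s,t<1$ and $s+t>1$]
We use a paraproduct in the sense of Bony \cite{Bo}. Extend functions from $\B$
to $\R^m$ by bounded linear extension operators. By mollification,
$g=\sum_{j\ge0}g_j$ with $|D^ig_j|\le C2^{j(i-1-t)}$ for $i\le2$. For
$\psi\in C^{0,s}$, with norm $\|\psi\|$, let $\psi_j$ be its mollification at
scale $2^{-j}$, and set
\[\Pi\psi=\sum_j\psi_jg_j,\qquad
\mathcal A\psi=\sum_j\big[(\psi_j-\psi)Dg_j+g_jD\psi_j\big].\]
The $j$th term of $\mathcal A\psi$ has $C^{0,s}$ norm at most
$C2^{-jt}\|\psi\|$, so $\mathcal A$ is bounded on $C^{0,s}$. With $r=|z'-z|$ we
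claim that
\[\big|\Pi\psi(z')-\Pi\psi(z)-\psi(z)(g(z')-g(z))-\mathcal A\psi(z)\cdot(z'-z)\big|
\le C\|\psi\|r^2.\]
The expression on the left is the sum of the first order Taylor remainders at
$z$ of the functions $(\psi_j-\psi(z))g_j$. If $2^{-j}\ge r$, the remainder is
at most $C\|\psi\|2^{j(1-s-t)}r^2$, by the bound on second derivatives. If
$2^{-j}<r$, it is at most $C\|\psi\|(r^s2^{-j(1+t)}+r2^{-j(s+t)})$. Summing
proves the claim.

For small $\delta$, the equation $\psi=k\cdot(DQ+\mathcal A\psi)$ has a
solution with $\|\psi\|\le C\delta$, by contraction. Take
$f=Q+\Pi\psi-\Pi\psi(0)$ and $P=DQ+\mathcal A\psi$. Since $P\cdot k=\psi$, the
claim gives \eqref{chord}.
\end{proof}

At $(s,t)=(1,0)$ the sum above loses a logarithm, and a different argument is
needed.

\begin{proof}[Proof when $s=1$]
We only use that $g$ is Lipschitz. Extend $g$ and $k$ to $\R^m$, with $k$
supported in $B_2$ and of Lipschitz norm at most $C\delta$. We may assume that
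both are smooth. Indeed, the conclusion makes $f$ uniformly Lipschitz and $P$
bounded, so it passes to uniform limits of $g$ and $k$, if for each $z$ we take
a limit point of the vectors $P(z)$.

Fix $\Lambda\ge3$. In Steps 1--4 we only assume that $k$ is supported in
$B_\Lambda$, so that we may later move the origin. Constants depend on
$m,L,\Lambda$, but not on $D^2g$, and $\delta$ is small in terms of them.

\smallskip\emph{Step 1: geodesics.}
Let $J(z)\xi=\xi+k(z)(Dg(z)\cdot\xi)$, so that $J=I+O(\delta)$. Call a curve
$z(\tau)$ a geodesic if
\begin{equation}\label{geo}
\ddot z+k(z)\frac{d^2}{d\tau^2}g(z)=0,\qquad\text{that is,}\qquad
J\ddot z=-k\,D^2g(\dot z,\dot z).
\end{equation}
The vector $w=J(z)\dot z$ satisfies $\dot w=(Dk\,\dot z)(Dg\cdot\dot z)$, so
$|\dot w|\le C\delta|w|^2$. A geodesic with $|w(0)|\le20\Lambda$ therefore
exists for $|\tau|\le2$, with $|w|\le2|w(0)|$. Integrating
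$\dot z+k(z(0))\frac d{d\tau}g(z)$ gives
\begin{equation}\label{Tw}
T(z(0),z(1))=w(0)+O(\delta|w(0)|^2).
\end{equation}
In particular $z(1)-z(0)=w(0)+O(\delta|w(0)|)$. By Brouwer's theorem, any
$z,z'\in B_{4\Lambda}$ are joined in unit time by a geodesic with
$|w(0)|\le2|z'-z|$.

\smallskip\emph{Step 2: the envelope.}
Let $\psi$ be the supremum of all functions on $\R^m$ that lie below $|z|^2$
and are convex along geodesics. Then $\psi$ is convex along geodesics and
$0\le\psi\le|z|^2$. If $|z_1|>2\Lambda$, the function $(2z_1\cdot z-|z_1|^2)^+$
is a competitor, because it vanishes near the support of $k$ and geodesics are
straight elsewhere. So $\psi=|z|^2$ outside $\bar B_{2\Lambda}$.

By Step 1 and convexity, $\psi$ is $C$-Lipschitz in $B_{4\Lambda}$. It is also
semiconvex there, since geodesic and Euclidean midpoints differ by
$O(|z'-z|^2)$. The semiconvexity constant depends on $D^2g$ and will not enter
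any estimate. It follows that the sets
\[\cP(z)=(J(z)^T)^{-1}\del\psi(z),\qquad z\in B_{4\Lambda},\]
are nonempty, convex and bounded by $C$, and that $\cP$ has closed graph. For
$P\in\cP(z)$, convexity along a geodesic starting at $z$ gives
$\psi(z(1))\ge\psi(z)+P\cdot w(0)$. By \eqref{Tw},
\begin{equation}\label{sub}
\psi(z')\ge\psi(z)+P\cdot T(z,z')-C\delta|z'-z|^2\qquad(z,z'\in B_{4\Lambda}).
\end{equation}
Add this to the same inequality for $P'\in\cP(z')$. Since
$T(z,z')+T(z',z)=O(\delta|z'-z|^2)$, we obtain
\begin{equation}\label{mon}
(P'-P)\cdot(z'-z)\ge-C\delta\big(|z'-z|^2+|P'-P|^2\big).
\end{equation}

Let $z_0\in\bar B_{2\Lambda}$ minimize $\psi-|z|^2$. In Steps 3 and 4 we find a
point $\bz$ with $|\bz-z_0|\le C\delta$ and $\psi(\bz)=|\bz|^2$.

\smallskip\emph{Step 3: the Minty parametrization.}
We have $\psi(z)\ge\psi(z_0)+2z_0\cdot(z-z_0)+|z-z_0|^2$. Together with
\eqref{sub} this gives, for $|z-z_0|\le1$ and $P\in\cP(z)$,
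\begin{equation}\label{grow}
(P-2z_0)\cdot(z-z_0)\ge|z-z_0|^2-C_1\delta|z-z_0|.
\end{equation}
Put $\theta=64m$ and $r=C_1\theta\delta$. For $|y|\le r$ consider the equation
\begin{equation}\label{minty}
y=z-z_0+\theta(P-2z_0),\qquad|z-z_0|\le1,\quad P\in\cP(z).
\end{equation}
Let $\pi$ be the projection onto $\bar B_1(z_0)$. By Kakutani's theorem, the
bounded set-valued map $\zeta\mapsto z_0+y-\theta(\cP(\pi\zeta)-2z_0)$ has a
fixed point $\zeta$. If $\zeta\ne\pi\zeta$, then \eqref{grow} gives
$y\cdot(\pi\zeta-z_0)\ge1$, which is impossible. So \eqref{minty} has a
solution. By \eqref{mon}, solutions corresponding to $y$ and $y'$ satisfy
\begin{gather*}
|z'-z|^2+\theta^2|P'-P|^2\le2|y'-y|^2,\\
(y'-y)\cdot(z'-z)\ge|z'-z|^2-C\delta|y'-y|^2.
\end{gather*}
Thus the solution is unique, $z(y)$ is Lipschitz, and
$\operatorname{div}z\ge|Dz|^2-C\delta$ almost everywhere. Moreover
\eqref{grow} gives $|z(y)-z_0|\le|y|/\theta+C_1\delta\le2r/\theta$. By the
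divergence theorem, the mean of $\operatorname{div}z$ over $B_r$ is at most
$2m/\theta=1/32$. Hence there is a point of differentiability $\by\in B_r$ with
$|Dz(\by)|<1/4$.

Let $(\bz,\bar P)$ correspond to $\by$. Then $|\bz-z_0|\le2C_1\delta$, and
\begin{equation}\label{subreg}
|P-\bar P|\ge3|z-\bz|/\theta\qquad\text{for $z$ near $\bz$ and }P\in\cP(z).
\end{equation}
Indeed, this is trivial unless $P$ is close to $\bar P$. In that case the point
$y$ given by \eqref{minty} is close to $\by$, and so
$4|z-\bz|\le|y-\by|\le|z-\bz|+\theta|P-\bar P|$.

\smallskip\emph{Step 4: $\bz$ is a contact point.}
We first deduce quadratic growth from \eqref{subreg}, as is done for convex
functions in \cite{AG}. Let
\[e(z)=\psi(z)-\psi(\bz)-\bar P\cdot T(\bz,z).\]
This function is semiconvex, and $e\ge-C\delta|z-\bz|^2$ by \eqref{sub}. Its
subgradients at $z$ are
\[J(z)^T(P-\bar P)+\big(\bar P\cdot(k(z)-k(\bz))\big)Dg(z),\qquad P\in\cP(z).\]
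Near $\bz$ they have length at least $2|z-\bz|/\theta$. Let $\rho=|z_1-\bz|>0$
be small, and minimize $e(z)+\frac\rho{2\theta}|z-z_1|$ over
$\bar B_{\rho/2}(z_1)$. At an interior minimum, $e$ would have a subgradient of
length at most $\rho/(2\theta)$, whereas all of them have length at least
$\rho/\theta$. So the minimum is on the boundary, and
\[e(z_1)\ge\rho^2/(4\theta)-C\delta\rho^2\ge\rho^2/(8\theta).\]
Consequently the smooth function
\[l(z)=\psi(\bz)+\bar P\cdot T(\bz,z)+|z-\bz|^2/(16\theta)\]
touches $\psi$ strictly from below at $\bz$. By \eqref{geo}, its second
derivative at $\bz$ along any geodesic is $|\dot z|^2/(8\theta)$. By
continuity, $l$ is convex along geodesics near $\bz$. If $\psi(\bz)<|\bz|^2$,
we could replace $\psi$ by $\max(\psi,l+\e)$ near $\bz$, with $\e$ small, and
obtain a larger competitor. Hence $\psi(\bz)=|\bz|^2$.

The choice of $z_0$ and the Lipschitz bound now give
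$0\le|z|^2-\psi\le C\delta$ everywhere. Using \eqref{sub} with
$|z'-z|=\sqrt\delta$, we also get $|P-2z|\le C\sqrt\delta$ for
$z\in B_\Lambda$ and $P\in\cP(z)$.

\smallskip\emph{Step 5: uniform convexity.}
Let $a$ run over the $2m$ vectors $\pm e_1,\dots,\pm e_m$. Apply Steps 1--4
with the origin moved to $-(\Lambda-2)a$, and put
$f_a=(\psi-(\Lambda-2)^2)/(2\Lambda-4)$. Given $\kappa'\in(0,1)$, take
$\Lambda$ large and then $\delta$ small. We obtain $f_a,P_a$ on $\B$ with
\[|f_a-a\cdot z|+|P_a-a|\le\kappa',\qquad
f_a(z')\ge f_a(z)+P_a(z)\cdot T(z,z')-\kappa'|z'-z|^2.\]
From here on, constants depend only on $m$ and $L$. Using the last inequality
in both directions, we find
$f_a(z')-f_a(z)=a\cdot(z'-z)+O(\kappa'|z'-z|)$. Let
$l_a=L+2+a\cdot v+f_a\ge0$ and
\[f=\frac14\sum_a\big(l_a^2-l_a(0)^2\big),\qquad P=\frac12\sum_al_aP_a.\]
Then $f=Q+O(\kappa')$ and $P=DQ+O(\kappa')$. Expanding the squares gives
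\[f(z')\ge f(z)+P(z)\cdot T(z,z')+(\tfrac12-C\kappa')|z'-z|^2.\]
It remains to take $\kappa'$ small.
\end{proof}

\subsection{Construction}
Fix a compact neighborhood $U_0\subset U$ of $\del\Omega$, and let
$\Gamma=\{(x,p)\in U_0\times\R^N:G(x,p)=0\}$.

\begin{lemma}\label{ham}
Assume (S). There is a function $H$ on $\R^N\times\R^N$ such that

(i) $H(x,p)\asymp\jp p^2$;

(ii) for each $\Lambda\ge1$, the function $H+C\Lambda^2|x|^2-c|p|^2$ is convex
on $\R^N\times B_\Lambda$;

(iii) if $(x,p)\in\Gamma$, $\theta\in\R$ and $\bp=p+\theta n(x)$, then
\[H(x,\bp)\ge H(x,p)+c\theta^2+c\jp\bp^2\big(|\theta|/\jp\bp\big)^{2/(1+t)}.\]
\end{lemma}

\begin{proof}
Let $H_0(x,p)=1+|p|^2-(p\cdot n(x))^2$. By (HB1) and (HB2), on $\Gamma$ the
normal part of $p$ is bounded by $C\sqrt{H_0}$. Hence $H_0\ge c_0\jp p^2$ on
$\Gamma$. We define $H$ as a supremum of functions $S$ that nearly support
$H_0$ on $\Gamma$. We choose small constants $\sigma,\kappa,\rho$, in this
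order, and then a large constant $A_0$.

\smallskip\emph{Step 1: charts.}
Given $(x_0,p_0)\in\Gamma$, let $n_0=n(x_0)$, let $p_0'$ be the projection of
$p_0$ on $n_0^\perp$, and put $R^2=1+|p_0'|^2\asymp\jp{p_0}^2$. Introduce
coordinates by
\[x=x_0+\rho\xi,\qquad p=p_0+\sigma R(q+\tau n_0),\qquad
z=(\xi,q)\in\R^N\times n_0^\perp=\R^m.\]
For $\rho\le\sigma$ small and $|\xi|\le2$, $G$ increases in $\tau$ at rate at
least $\sigma R\nu/2$. So its zero set there is a graph $\tau=g(z)$ with
$g(0)=0$. By (HB2), $|g(z)|\le L|z|$, and $g$ is $L$-Lipschitz on $\B$. If
$t>0$, (HB3) and the implicit function theorem give
$\|g\|_{C^{1,t}(\B)}\le L$. Here $L$ does not depend on the chart or on the
small constants.

Write $n(x)/(n(x)\cdot n_0)=n_0-k$, and regard $k\in n_0^\perp$ as a vector of
$\R^m$ with zero $\xi$-component. Then $\|k\|_{C^{0,s}(\B)}\to0$ as $\rho\to0$,
uniformly over all charts. For small $\rho$, Lemma \ref{key} applies with
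$v=(0,2p_0'/(\sigma R))$ and with $L$ replaced by $\max(L,2/\sigma)$. It gives
$f$ and $P$, and we may assume $|P||k|\le\kappa$.

For $z_1=(\xi_1,q_1)\in\B$ and $\tau_1=g(z_1)$ define, on all of $\R^{2N}$,
$S=R^2+\sigma^2R^2\Sigma$, where
\begin{align*}
\Sigma&=f(z_1)+P(z_1)\cdot\big[z-z_1+k(z_1)(\tau-\tau_1)\big]
+\kappa\mathcal E-|\xi|^2-A_0|\xi-\xi_1|^2,\\
\mathcal E&=|q-q_1|^2+|\tau-\tau_1|^2+|\tau-\tau_1-Dg(z_1)\cdot(z-z_1)|^{2/(1+t)}.
\end{align*}
The last term is omitted if $t=0$. We say that $S$ is \emph{based} at the point
with coordinates $(z_1,\tau_1)$. Let $H$ be the supremum of $c_0\jp p^2$ and of
all these functions, over all charts.

\smallskip\emph{Step 2: proof of (i) and (ii).}
With $C$ independent of $\sigma,\kappa,\rho,A_0$, we have
\begin{equation}\label{S1}
\Sigma\le v\cdot z+z_1\cdot z-\tfrac12|z_1|^2-|\xi|^2-A_0|\xi-\xi_1|^2
+C\kappa(1+|z|^2+\tau^2).
\end{equation}
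Now $\sigma^2R^2v\cdot z=2p_0'\cdot p-2(R^2-1)$ and
$\sigma R|(q,\tau)|\le|p|+CR$. For small $\sigma$ and $\kappa$ it follows that
\begin{equation}\label{S2}
S\le2-\tfrac12R^2+3R|p|+\tfrac12c_0|p|^2-A_0\sigma^2R^2|\xi-\xi_1|^2.
\end{equation}
This proves (i). It also shows that $S(x,p)\ge0$ implies $R\le C\jp p$. So on
$\R^N\times B_\Lambda$ only functions with $R\le C\Lambda$ matter. Each
$S+CR^2|x|^2-\kappa|p|^2$ is convex, and (ii) follows.

\smallskip\emph{Step 3: at a point $(x,p)\in\Gamma$, $H$ is the supremum of the
functions based at that point.}
The chart centered at $(x,p)$, with $z_1=0$, gives such a function with value
$H_0(x,p)\ge c_0\jp p^2$. Now take any $S$, and let $(z,\tau)$ be the
coordinates of $(x,p)$ in its chart. There are three cases.

If $|\xi|>2$, then \eqref{S2} gives $S\le c_0|p|^2\le H_0$, provided $A_0$ is
large.

If $|\xi|\le2$ and $|z|>1$, then $|\tau|\le L|z|$, and \eqref{S1} gives
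$\Sigma\le v\cdot z+|q|^2-\frac14|z|^2$ for small $\kappa$. On the other hand,
$H_0(x_0,p)=R^2+\sigma^2R^2(v\cdot z+|q|^2)$. For small $\rho$,
\[|H_0(x,p)-H_0(x_0,p)|\le2|n(x)-n_0||p|^2\le\tfrac14\sigma^2R^2|z|^2,\]
since $|p|\le CR|z|$. So again $S\le H_0$.

If $|z|\le1$, then $\tau=g(z)$ and $\kappa\mathcal E\le\frac14|z-z_1|^2$. By
\eqref{chord}, $\Sigma\le f(z)-|\xi|^2$. Thus $S(x,p)$ is at most the value of
the function from the same chart that is based at $(x,p)$.

\smallskip\emph{Step 4: proof of (iii).}
Let $S$ be based at $(x,p)$, so that $R\asymp\jp p$. The coordinates of
$(x,\bp)$ satisfy $z-z_1=-k(z_1)(\tau-\tau_1)$ and
$\sigma R|\tau-\tau_1|\asymp|\theta|$. The square bracket in $\Sigma$ vanishes,
and therefore
\[S(x,\bp)-S(x,p)=\kappa\sigma^2R^2\mathcal E
\ge c\theta^2+c\jp p^{2t/(1+t)}|\theta|^{2/(1+t)}.\]
Since $\jp\bp\le\jp p+|\theta|$, we may replace $\jp p$ by $\jp\bp$ after
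reducing $c$. Take the supremum over $S$ and use Step 3.
\end{proof}

Choose a smooth $d\ge0$, constant outside a compact set, with
$|Dd+2n/\nu|\le1/K_G$ near $\del\Omega$. In any $C^1$ domain such a function is
obtained by mollifying a multiple of the signed distance, cutting off, and
adding a constant. For a constant $A>0$ to be fixed below, define
\begin{equation}\label{phi}
\phi_\e(x,y)=\max_{p\in\R^N}\big\{p\cdot(x-y)-W(x,y)H(x,p)\big\},\qquad
W=\e^2e^{A(d(x)+d(y))}.
\end{equation}
Exponential weights of this kind are also used in \cite{B2,BD,JG}.

\subsection{Properties: proof of Lemma \ref{test}}
Part (a) follows from (HB1), (HB2) and the choice of $d$, if $r_0\le1$ is
small. The two-sided bound in (b) follows from Lemma \ref{ham}(i).

Fix $(\bx,\by)$. By Lemma \ref{ham}(ii), the maximizer $\bp$ in \eqref{phi} is
unique, and so it depends continuously on the point. Write $\bar W=W(\bx,\by)$,
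$\bar H=H(\bx,\bp)$ and $b=(\bx-\by)/\bar W$. Then $b\in\del_pH(\bx,\bp)$.
Convexity and (i) give
\begin{equation}\label{bp}
|b|\le C\jp\bp,\qquad\jp\bp\le C\jp b,
\end{equation}
with $C$ independent of $A$. For fixed $A$ this implies
$\bar W\bar H\asymp E$. Inserting the maximizer for $\phi_{2\e}$ in the
definition of $\phi_\e$, we get $\phi_\e-\phi_{2\e}\ge cE$. This completes (b).

\smallskip\emph{Proof of (c).}
A subgradient of the restriction of a finite convex function to an affine
subspace extends to a full subgradient. So by (ii) there is $a\in\R^N$ such
that, for all $x$ and all $p$ near $\bp$,
\[H(x,p)\ge\bar H+a\cdot(x-\bx)+b\cdot(p-\bp)+c|p-\bp|^2-C\jp\bp^2|x-\bx|^2.\]
Taking $p=\bp$ and $|x-\bx|=1$ shows that $|a|\le C\bar H$. Near $(\bx,\by)$ we
conclude that $\phi_\e\le\varphi$, with equality at that point, where
\[\varphi=\bp\cdot(x-y)-W\big[\bar H+a\cdot(x-\bx)-C\jp\bp^2|x-\bx|^2\big]
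+\frac{|x-y-Wb|^2}{4cW}.\]
At $(\bx,\by)$ we have $x-y-Wb=0$, and hence
\begin{equation}\label{grad}
D_x\varphi=\bp-\bar Wa-A\bar W\bar HDd(\bx),\qquad
-D_y\varphi=\bp+A\bar W\bar HDd(\by).
\end{equation}
This gives the first order bounds. The Hessian of the middle term of $\varphi$
is $O(E)$. The Hessian of the last term, applied to $(\xi,\xi')$, is
\[\frac{|\xi-\xi'-b\,DW\cdot(\xi,\xi')|^2}{2c\bar W}
\le\frac C{\e^2}|\xi-\xi'|^2+CE(|\xi|^2+|\xi'|^2).\]

\smallskip\emph{Proof of (d).}
In this part all constants are independent of $A$. Let $r=|\bx-\by|$, and
suppose that $\dist(\bx,\del\Omega)\le\varrho$. For $x\in\del\Omega$ and
$y\in\bar\Omega$ we have $n(x)\cdot(x-y)\ge-\omega(|x-y|)|x-y|$, where
$\omega(r)=Cr^s$ if $s>0$, and $\omega$ is a modulus if $s=0$. Applying this to
points nearest to $\bx$ and $\by$, and enlarging $\omega$, we get
$n(\bx)\cdot(\bx-\by)\ge-\omega(r)r-C\varrho$. As $\bar W\ge\e^2$, \eqref{bp}
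gives
\begin{equation}\label{nb}
-n(\bx)\cdot b\le C\omega(r)\jp\bp+C\varrho/\e^2.
\end{equation}

Write $\bp=p+\theta n(\bx)$ with $(\bx,p)\in\Gamma$. We claim that
\begin{equation}\label{Gp}
G(\bx,\bp)\ge-C\bar W\bar H-C\varrho/\e^2.
\end{equation}
This is clear if $\theta\ge0$, so let $\theta<0$. By convexity,
$\theta\,n(\bx)\cdot b\ge H(\bx,\bp)-H(\bx,p)$. Lemma \ref{ham}(iii) and
\eqref{nb} therefore give
\[|\theta|+\jp\bp\big(|\theta|/\jp\bp\big)^{\frac{1-t}{1+t}}
\le C\omega(r)\jp\bp+C\varrho/\e^2.\]
So either $|\theta|\le C\varrho/\e^2$, or
$(|\theta|/\jp\bp)^{(1-t)/(1+t)}\le C\omega(r)$. If $t=1$, the second
alternative is impossible for small $r_0$. If $t<1$, then $s\ge1-t$ by
\eqref{st}, and the second alternative gives
$|\theta|\le Cr\jp\bp\le C\bar W\bar H$. Since $|G(\bx,\bp)|\le K_G|\theta|$,
\eqref{Gp} follows. By \eqref{grad}, part (a) and $|a|\le C\bar H$,
\[G(\bx,D_x\varphi)\ge(A-C)\bar W\bar H-C\varrho/\e^2.\]

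If instead $\dist(\by,\del\Omega)\le\varrho$, then $\bx\in U_0$ for small
$r_0$, and $|n(\bx)-n(\by)|\le\omega(r)$. So \eqref{nb} holds with
$+n(\bx)\cdot b$ on the left, and the same argument gives
$G(\bx,\bp)\le C\bar W\bar H+C\varrho/\e^2$. Moreover
$|G(\by,\bp)-G(\bx,\bp)|\le Cr\jp\bp\le C\bar W\bar H$. Hence
\[G(\by,-D_y\varphi)\le-(A-C)\bar W\bar H+C\varrho/\e^2.\]
Choosing $A>C$ completes the proof.\qed

\end{document}
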